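# A short proof of the Hand–Voroninski landscape theorem for deep generative priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hand and Voroninski proved that the empirical risk for compressed sensing with a random expansive ReLU generator has a descent direction everywhere outside two small balls. We give a short, complete proof from four textbook facts. A one-line inequality removes the discontinuity that complicates the concentration step. The landscape is then read off from one convex function of one variable. The proof needs only constant expansion, allows dependent layers, and improves the dependence on depth in the original statement.

## 1. The theorem and what is new

Let $k=n_0<n_1<\dots<n_d$, let $W_i\in\mathbb R^{n_i\times n_{i-1}}$, and let $A\in\mathbb R^{m\times n_d}$. For a true latent code $y\in\mathbb R^k$ (called $x_0$ in [HV]), put

$$G(x)=\operatorname{relu}(W_d\cdots\operatorname{relu}(W_1x)\cdots),\qquad f(x)=\tfrac12|AG(x)-AG(y)|^2 .$$

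We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, $\hat x=x/|x|$, and

$$D_vf(x)=\lim_{s\downarrow0}\frac{f(x+s\hat v)-f(x)}{s}.$$

The letters $C,c$ denote positive universal constants. The symbol $O(a)$ denotes a scalar, vector or matrix of norm at most $Ca$.

**Theorem 1** ([HV, Theorem 1]). *There are universal constants $K_1,K_2,\tilde c$, positive numbers $\rho_d\to1$, and positive $c_\epsilon,\gamma_\epsilon$ with $c_\epsilon$ and $1/\gamma_\epsilon$ polynomially bounded in $1/\epsilon$, such that the following holds. Let $d\ge2$ and $K_1d^8\epsilon^{1/4}\le1$, and assume*

$$n_i\ge c_\epsilon n_{i-1}\log n_{i-1}\quad(1\le i\le d),\qquad m>c_\epsilon\,dk\log\textstyle\prod_{i=1}^d n_i .$$

*Let each $W_i$ have i.i.d. $N(0,1/n_i)$ entries. Let $A$ have i.i.d. $N(0,1/m)$ entries and be independent of the weights. Then, with probability at least $1-\sum_i\tilde c\,n_ie^{-\gamma_\epsilon n_{i-1}}-\tilde c\,e^{-\gamma_\epsilon m}$, the following hold for all $y\neq0$.*

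- *$D_vf(0)<0$ for every $v\ne0$.*
- *Every nonzero $x\notin\mathcal B(y,K_2d^3\epsilon^{1/4}|y|)\cup\mathcal B(-\rho_dy,K_2d^{13}\epsilon^{1/4}|y|)$ has a direction $v$ with $D_{-v}f(x)<0$.*

Different layers are not assumed independent.

### The statements we prove

We keep the two deterministic conditions of [HV]. Let $W[x]$ be the matrix $W$ with each row $w_j$ satisfying $w_j\cdot x\le0$ set to zero. Thus $\operatorname{relu}(Wx)=W[x]x$.

- $W$ satisfies the *weight distribution condition* WDC$(\epsilon)$ if, for all nonzero $x,y$,
$$\|W[x]^TW[y]-Q_{x,y}\|\le\epsilon,\qquad Q_{x,y}=\mathbb E\big[1_{g\cdot x>0}1_{g\cdot y>0}\,gg^T\big],\quad g\sim N(0,I).$$
- $A$ satisfies the *range restricted isometry condition* RRIC$(\epsilon)$ if, for all $p,q\in G(\mathbb R^k)-G(\mathbb R^k)$,
$$|\langle Ap,Aq\rangle-\langle p,q\rangle|\le\epsilon|p||q|.$$

Define $\phi:[-1,1]\to[0,1]$ and $\rho_d$ by

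$$\phi(\cos\theta)=\frac{(\pi-\theta)\cos\theta+\sin\theta}{\pi}\quad(0\le\theta\le\pi),\qquad \rho_d=\phi^d(-1),$$

where $\phi^d$ is the $d$-fold iterate. This is the $\rho_d$ of [HV], because it satisfies their recursion with $\rho_1=0$.

Let $\partial f(x)$ be the convex hull of all limits of gradients of $f$ at points tending to $x$. It is nonempty because $f$ is piecewise quadratic, and it contains the direction used in [HV].

**Theorem 2.** *There is a universal $K\ge1$ such that the following holds. Let $d\ge2$ and $Kd^3\sqrt\epsilon\le1$. Suppose every $W_i$ satisfies WDC$(\epsilon)$ and $A$ satisfies RRIC$(\epsilon)$. Let $y\neq0$.*

*(a) $D_vf(0)<-2^{-d}|y|/4$ for every $v\neq0$.*

*(b) If $x\ne0$ is at distance more than $Kd^3\epsilon^{1/4}|y|$ from both $y$ and $-\rho_dy$, then every $v\in\partial f(x)$ is nonzero and*

$$D_{-v}f(x)<-2^{-d}d^3\sqrt\epsilon\,\max(|x|,|y|).$$

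*Moreover, $1/\pi\le\rho_d\to1$.*

**Theorem 3.** *Let $0<\epsilon<1$.*

*(a) If $n\ge Ck\epsilon^{-2}\log(2/\epsilon)$, an $n\times k$ matrix with i.i.d. $N(0,1/n)$ entries satisfies WDC$(\epsilon)$ with probability at least $1-6e^{-c\epsilon^2n}$.*

*(b) Fix any weights. If $m\ge C\epsilon^{-2}k\sum_{i=1}^d\log(n_i+1)$, a matrix $A$ with i.i.d. $N(0,1/m)$ entries satisfies RRIC$(\epsilon)$ with probability at least $1-2e^{-c\epsilon^2m}$.*

**Proof of Theorem 1 from these.** Take $K_1=K_2=K$, $\tilde c=6$ and $\gamma_\epsilon=c\epsilon^2\le1$. Take $c_\epsilon$ to be a large multiple of $\epsilon^{-2}\log(2/\epsilon)$. If $k=1$, the claimed probability is negative and there is nothing to prove.

If $k\ge2$, then $\log n_{i-1}\ge\log2$ and $\log(n_i+1)\le d\log n_i$. So Theorem 3(a) applies to each layer, and Theorem 3(b) applies conditionally on the weights. Take a union bound and apply Theorem 2, noting that $d^3\sqrt\epsilon\le d^8\epsilon^{1/4}$. ∎

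Theorems 2 and 3 also imply the other two main statements of [HV], their Theorem 4 and Proposition 6.

### Earlier work

The proof in [HV] uses eleven lemmas. Later papers strengthened the result in several ways.

- Daskalakis, Rohatgi and Zampetakis [DRZ] proved the WDC under the width condition of Theorem 3(a). They keep the smoothed indicators of [HV] and add a concentration theorem for pseudo-Lipschitz functions, proved with random aspherical nets. For the landscape they rely on the earlier analysis.
- Huang, Hand, Heckel and Voroninski [HHHV] extended that analysis to noise and to the inside of the ball around $y$, and proved that an algorithm converges.
- Cocola [Co] allowed contractive layers when the layers are independent, borrowing the landscape analysis from [HHHV].

We do not reprove the extensions in [HHHV] and [Co].

### What is new

The three long steps of the existing proof are replaced as follows.

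| Step | Earlier proofs | This proof |
|---|---|---|
| WDC | Upper and lower smoothings with a Lipschitz estimate [HV, Lemmas 11–13], or pseudo-Lipschitz concentration [DRZ] | Inequality (1) and an ordinary net |
| Gradient | An angle lemma, a lemma on perturbed products, and the explicit solution of a perturbed recurrence [HV, Lemmas 7–9] | Project the recurrence onto $x$ and $x^\perp$ |
| Near-zeros of the limiting gradient | Separate small-angle and large-angle expansions of a sum of products [HV, Lemma 10] | Two orthogonal components, with one argument for both balls |

Theorem 2 also lowers the second radius of [HV] from $d^{13}\epsilon^{1/4}$ to $d^3\epsilon^{1/4}$, and weakens their hypothesis $\epsilon\lesssim d^{-32}$ to $\epsilon\lesssim d^{-6}$.

Several ingredients are not new. The two conditions, the recurrence (7) and the comparison with a continuous limiting gradient come from [HV]. The function $\phi$ is the arc-cosine kernel, which Cho and Saul [CS] introduced and iterated. The proof of Theorem 3(b) is the counting argument of Bora, Jalal, Price and Dimakis [BJPD]. Inequality (1) is a weighted form of the familiar observation that a sign change requires a small margin or a large perturbation; compare [PV].

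### The four facts we use

Facts F1–F3 are in [V, Lemmas 5.2 and 5.4, Corollaries 5.17 and 5.35]. Fact F4 is [M, Proposition 6.1.1].

**F1 (nets).** For $0<\eta\le1/4$, the unit sphere of $\mathbb R^k$ has an $\eta$-net $\mathcal N$ with at most $(3/\eta)^k$ points. Every symmetric $M$ satisfies $\|M\|\le2\max_{u\in\mathcal N}|u^TMu|$.

**F2 (Bernstein).** Let $X_1,\dots,X_n$ be i.i.d. with $0\le X_j\le g_j^2$, where $g_j\sim N(0,1)$. For $0<\delta\le1$, their average is within $\delta$ of its mean with probability at least $1-2e^{-c\delta^2n}$.

**F3 (singular values).** Let $M\in\mathbb R^{m\times\ell}$ have i.i.d. $N(0,1/m)$ entries. With probability at least $1-2e^{-ms^2/2}$, all unit $u$ satisfy $\big||Mu|-1\big|\le\sqrt{\ell/m}+s$.

**F4 (arrangements).** Any $n$ hyperplanes cut $\mathbb R^k$ into at most $\sum_{j\le k}\binom nj\le(n+1)^k$ open regions.

## 2. Gaussian matrices: proof of Theorem 3

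### Part (a)

For real $a,a',b$ and $\delta>0$,

$$b^2\,|1_{a>0}-1_{a'>0}|\ \le\ b^2\,1_{|a'|\le\delta|b|}+\delta^{-2}(a-a')^2. \tag{1}$$

Indeed, if the indicators on the left differ, then $|a'|\le|a-a'|$. So either $|a'|\le\delta|b|$ or $\delta|b|<|a-a'|$.

Put $\delta=\epsilon/26$, and let $w_j$ be the rows of the matrix $W$. For unit $x,y,u$ define

$$S(x,y,u)=\sum_j(w_j\cdot u)^2\,1_{w_j\cdot x>0}1_{w_j\cdot y>0},\qquad T(x,u)=\sum_j(w_j\cdot u)^2\,1_{|w_j\cdot x|\le\delta|w_j\cdot u|}.$$

Then $S=u^TW[x]^TW[y]u$ and $\mathbb ES=u^TQ_{x,y}u$. Applying (1) to each of the two indicators in $S$ and summing over $j$ gives

$$|S(x,y,u)-S(x',y',u)|\le T(x',u)+T(y',u)+\frac{|W(x-x')|^2+|W(y-y')|^2}{\delta^2}. \tag{2}$$

To bound $\mathbb ET$, let $g\sim N(0,I)$ and $\theta=\angle(x,u)$. The pair $(g\cdot x,g\cdot u)$ is distributed as $(r\cos\alpha,\,r\cos(\alpha-\theta))$, where $\alpha$ is a uniform angle independent of $r$ and $\mathbb Er^2=2$. Hence

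$$\mathbb ET(x,u)\le\mathbb Er^2\cdot\mathbb P(|\cos\alpha|\le\delta)=\tfrac4\pi\arcsin\delta\le2\delta .$$

Let $\mathcal N$ be a $\delta^2$-net from F1. Consider the event that $\|W\|\le3$ and that $S$ and $T$ are within $\delta$ of their means whenever all their arguments lie in $\mathcal N$. By F2 and F3, it fails with probability at most

$$4(3/\delta^2)^{3k}e^{-c\delta^2n}+2e^{-n/2}\le6e^{-c'\epsilon^2n}.$$

Work on this event. Take any unit $x,y$ and any $u\in\mathcal N$, and choose $x',y'\in\mathcal N$ within $\delta^2$ of $x,y$. The right side of (2) is at most $6\delta+18\delta^2\le7\delta$. Its expectation is at most $4\delta+2\delta^2\le5\delta$. Therefore

$$|S(x,y,u)-\mathbb ES(x,y,u)|\le7\delta+\delta+5\delta=\epsilon/2 .$$

The matrix $W[x]^TW[y]-Q_{x,y}$ is symmetric, so by F1 its norm is at most $\epsilon$. ∎

### Part (b)

For any weights, there are at most $N=\prod_{i=1}^d(n_i+1)^k$ open convex sets, called *cells*, whose closures cover $\mathbb R^k$ and on each of which the set of active neurons is constant. To see this, induct on the layers. On a cell for the first $i-1$ layers, the $n_i$ pre-activations of layer $i$ are linear functions of $x$. Those that are not identically zero cut the cell into at most $(n_i+1)^k$ pieces, by F4.

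The map $G$ is linear on the closure of each cell, so its range lies in a union of $N$ subspaces of dimension at most $k$. Each pair $p,q$ in the RRIC therefore lies in one of $N^4$ fixed subspaces of dimension at most $4k$.

If the columns of $U$ are an orthonormal basis of one of these, then $AU$ has i.i.d. $N(0,1/m)$ entries. Since $\sqrt{4k/m}\le\epsilon/6$, F3 with $s=\epsilon/6$ puts its singular values within $\epsilon/3$ of $1$. This gives $\|U^TA^TAU-I\|\le\epsilon$, which is the RRIC on that subspace. The total failure probability is at most $2N^4e^{-\epsilon^2m/72}\le2e^{-c\epsilon^2m}$. ∎

## 3. The kernel

Differentiating the definition of $\phi$ gives

$$\phi'(\cos\theta)=1-\theta/\pi .$$

So $\phi$ is $C^1$, increasing, convex and $1$-Lipschitz on $[-1,1]$, and so are its iterates. Also $\phi(-1)=0$, $\phi(0)=1/\pi$ and $\phi(1)=1$.

We need only two properties of $Q$. For nonzero $x,y$ at angle $\theta$,

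$$2Q_{x,x}=I,\qquad 2Q_{x,y}\,y=\phi'(\cos\theta)\,y+\frac{\sin\theta}{\pi}|y|\,\hat x. \tag{3}$$

The first follows from the symmetry $g\mapsto-g$. For the second, take $x=(1,0)$ and $y=(\cos\theta,\sin\theta)$; components outside this plane vanish by independence. In polar coordinates,

$$2Q_{x,y}y=\frac2\pi\int_{\theta-\pi/2}^{\pi/2}\cos(\alpha-\theta)\,(\cos\alpha,\sin\alpha)\,d\alpha=\frac{(\pi-\theta)y+(\sin\theta)x}{\pi}.$$

From now on, $d\ge2$ and $\kappa=\phi^d$.

**Lemma 4.** *We have $1/\pi\le\rho_d\le\kappa\le1$ and $\rho_d\to1$. For $s,t\in[-1,1]$,*

$$|\phi'(s)-\phi'(t)|\le\sqrt{|s-t|/2},\qquad \kappa'(t)\ge\frac{\phi'(t)}{4d^3}. \tag{4}$$

*Proof.* For $0\le\alpha\le\beta\le\pi$,

$$\cos\alpha-\cos\beta=2\sin\tfrac{\beta+\alpha}2\sin\tfrac{\beta-\alpha}2\ge2\sin^2\tfrac{\beta-\alpha}2\ge2(\beta-\alpha)^2/\pi^2 .$$

This is the first inequality in (4). Together with $1-\cos\theta\le\theta^2/2$, it gives

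$$\sqrt{2(1-s)}/\pi\le1-\phi'(s)\le\sqrt{(1-s)/2}.$$

Integrating over $s\in[t,1]$ and rounding the constants,

$$\tfrac14(1-t)^{3/2}\le\phi(t)-t\le\tfrac12(1-t)^{3/2}. \tag{5}$$

Thus the sequence $\rho_1=0,\ \rho_2=1/\pi,\dots$ increases to $1$, the only fixed point of $\phi$. Monotonicity gives $\rho_d\le\kappa\le1$. By induction $\rho_i\le1-i^{-2}$, because

$$\phi(1-i^{-2})\le1-i^{-2}+\tfrac12i^{-3}\le1-(i+1)^{-2}.$$

The slope of the convex function $\phi^{d-1}$ at the point $\phi(t)\ge0$ is at least the slope of its chord over $[-1,0]$. By (5), that chord has slope

$$\rho_d-\rho_{d-1}\ge\tfrac14(1-\rho_{d-1})^{3/2}\ge\tfrac1{4d^3}.$$

The chain rule gives the second inequality in (4). ∎

## 4. The gradient

Assume the hypotheses of Theorem 2, with $K$ large. By homogeneity we may take $|y|=1$. We also multiply the output of every layer by $\sqrt2$. This preserves the RRIC and multiplies $f$ by $2^d$. The letters $G$ and $f$ now denote the rescaled functions.

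For $x\ne0$, put $t=\langle\hat x,y\rangle$, $R=\max(|x|,1)$ and

$$h(x)=\big(|x|-\kappa(t)\big)\,\hat x-\kappa'(t)\,(y-t\hat x). \tag{6}$$

This is the gradient of $\frac12|x|^2-|x|\kappa(t)$. It is continuous for $x\neq0$, and its two terms are orthogonal.

**Lemma 5.** *For all $x\ne0$ and all unit $u$,*

$$D_uf(x)=\langle h(x),u\rangle+O(d^2\sqrt\epsilon\,R),\qquad D_uf(0)=-\kappa(\langle u,y\rangle)+O(d^2\epsilon).$$

*Proof.* **The recurrence.** First let $|x|=1$. Let $x_i,y_i$ be the outputs of layer $i$ on the inputs $x_0=x$ and $y_0=y$. Put

$$B_i=\sqrt2\,W_i[x_{i-1}],\qquad P_i=B_i\cdots B_1,\qquad P_0=I,$$

so that $x_i=P_ix$. The WDC and (3) give, inductively, $x_{i-1}\ne0$ and $\|B_i^TB_i-I\|\le2\epsilon$. Hence $(1-2\epsilon)^i\le|P_iu|^2\le(1+2\epsilon)^i$ for every unit $u$. The same argument applies to the input $y$. Therefore

$$P_i^TP_i=I+O(d\epsilon),\qquad |x_i|=1+O(d\epsilon),\qquad|y_i|=1+O(d\epsilon).$$

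Let $\theta_i=\angle(x_i,y_i)$, $t_i=\cos\theta_i$ and $p_i=P_i^Ty_i$. The WDC and (3) also give

$$B_{i+1}^Ty_{i+1}=2W_{i+1}[x_i]^TW_{i+1}[y_i]\,y_i=\phi'(t_i)\,y_i+\frac{\sin\theta_i}\pi\frac{|y_i|}{|x_i|}\,x_i+O(\epsilon).$$

Multiply by $P_i^T$ and use $P_i^Tx_i=x+O(d\epsilon)$ to get

$$p_{i+1}=\phi'(t_i)\,p_i+\frac{\sin\theta_i}{\pi}\,x+O(d\epsilon),\qquad p_0=y. \tag{7}$$

**The component along $x$.** We have $\langle p_i,x\rangle=\langle y_i,x_i\rangle=t_i+O(d\epsilon)$. So this component of (7) reads $t_{i+1}=\phi(t_i)+O(d\epsilon)$. Since $\phi$ is $1$-Lipschitz, the errors add:

$$t_i=\phi^i(t)+O(d^2\epsilon),\qquad \langle p_d,x\rangle=\langle G(x),G(y)\rangle=\kappa(t)+O(d^2\epsilon). \tag{8}$$

**The component orthogonal to $x$.** Here the sine term in (7) vanishes. Using (8), the first bound in (4), and $|p_i|=O(1)$, we get

$$p_{i+1}^\perp=\phi'(\phi^i(t))\,p_i^\perp+O(d\sqrt\epsilon).$$

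The multipliers lie in $[0,1]$, so the errors again add. By the chain rule, the product of the multipliers is $\kappa'(t)$. Combining the two components,

$$P_d^TG(y)=\kappa(t)\,\hat x+\kappa'(t)\,(y-t\hat x)+O(d^2\sqrt\epsilon). \tag{9}$$

The matrix $P_d$ depends only on $\hat x$, so (9) holds for every $x\neq0$.

**The derivative away from zero.** Fix a cell from Section 2. On it $P_d$ is a constant matrix $P$, and $G(z)=Pz$ on its closure. If $x\neq0$ lies in the cell, then $sPu=G(x+su)-G(x)$ for small $s$. So the RRIC, the estimate $P^TP=I+O(d\epsilon)$ and (9) give

$$\begin{aligned}\big\langle APu,\;A(Px-G(y))\big\rangle&=\big\langle u,\;P^TPx-P^TG(y)\big\rangle+O(\epsilon R)\\&=\langle u,h(x)\rangle+O(d^2\sqrt\epsilon\,R).\end{aligned} \tag{10}$$

By continuity, (10) holds at every nonzero point of the closure of the cell.

Now let $x\ne0$ be arbitrary. There are finitely many cells, so the closure of one of them contains $x+su$ for a sequence $s\downarrow0$. Being closed and convex, it contains a segment $[x,x+s_0u]$ with $s_0>0$. For this cell, the left side of (10) is exactly $D_uf(x)$.

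**The derivative at zero.** By homogeneity, $D_uf(0)=-\langle AG(u),AG(y)\rangle$. Since $G(0)=0$, the RRIC applies to this inner product. Now use (8). ∎

## 5. The landscape: proof of Theorem 2

We keep the normalization of Section 4. The claims about $\rho_d$ are in Lemma 4. Lemmas 4 and 5 give

$$D_uf(0)\le-1/\pi+O(d^2\epsilon)<-1/4,$$

which is part (a).

For part (b), let $\eta R$ be the first error bound in Lemma 5, so that $\eta=Cd^2\sqrt\epsilon$. Put

$$\tau=3\eta+d^3\sqrt\epsilon=O(d^3\sqrt\epsilon).$$

For $K$ large, $\tau\le1/2$. Wherever $f$ is differentiable away from zero, Lemma 5 gives $|\nabla f-h|\le\eta R$. Since $h$ and $R$ are continuous, $|v-h(x)|\le\eta R$ for every $x\ne0$ and every $v\in\partial f(x)$.

**If $|h(x)|>\tau R$,** then every such $v$ is nonzero, and

$$D_{-v}f(x)\le-\langle h(x),\hat v\rangle+\eta R\le-|v|+2\eta R\le-|h(x)|+3\eta R<-d^3\sqrt\epsilon\,R .$$

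After undoing the normalization, this is the required bound.

**If $|h(x)|\le\tau R$,** we show that $x$ lies in one of the two excluded balls. Both orthogonal terms in (6) have norm at most $\tau R$. The first gives $|x|\le1+R/2$, so $R\le2$. Writing $t=\cos\theta$, we obtain

$$\big||x|-\kappa(t)\big|\le2\tau,\qquad\kappa'(t)\sin\theta\le2\tau .$$

Let $\alpha=\min(\theta,\pi-\theta)$, and choose $\sigma\in\{1,-1\}$ with $\angle(x,\sigma y)=\alpha$. Then $\phi'(t)\ge\alpha/\pi$ and $\sin\theta\ge2\alpha/\pi$. By (4),

$$\frac{\alpha^2}{2\pi^2d^3}\le\kappa'(t)\sin\theta\le2\tau,$$

so $\alpha\le2\pi\sqrt{d^3\tau}=O(d^3\epsilon^{1/4})$.

Both $|t-\sigma|$ and $|\hat x-\sigma y|$ are at most $\alpha$, and $\kappa$ is $1$-Lipschitz with values in $[0,1]$. Hence

$$\begin{aligned}|x-\sigma\kappa(\sigma)y|&\le\big||x|-\kappa(t)\big|+|\kappa(t)-\kappa(\sigma)|+\kappa(\sigma)\,|\hat x-\sigma y|\\&\le2\tau+2\alpha=O(d^3\epsilon^{1/4}).\end{aligned}$$

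The point $\sigma\kappa(\sigma)y$ is $y$ when $\sigma=1$ and $-\rho_dy$ when $\sigma=-1$. So, for $K$ large, $x$ is within $Kd^3\epsilon^{1/4}$ of one of these two points. This proves Theorem 2, and with it Theorem 1. ∎
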